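\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[all]{xy}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Oo}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{defn}{Definition}

\begin{document}
\title[A short proof of the boundedness of Betti numbers]{A short proof of the boundedness of Betti numbers in the threefold minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of H.-K. Chen's theorem on the Betti numbers of the varieties in a minimal model program of a smooth projective threefold $X$. The proof also gives the optimal constant: the third Betti number never exceeds $b_3(X)+\rho(X)-1$.
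\end{abstract}
\maketitle

\section{Introduction}
The minimal model program simplifies a smooth complex projective threefold by divisorial contractions and flips, at the price of introducing terminal singularities. To apply it to topological problems, such as bounding Chern numbers, one needs to know how the topology changes along the way. Cascini and Tasin \cite{CT} determined the effect of a divisorial contraction on every Betti number other than $b_3$, and observed that $b_3$ can increase. H.-K. Chen (\cite{C}, Theorem 1.2) treated flips as well, and bounded the total increase of $b_3$ by a constant $\bar{\Phi}_{\rho(X)}$ which depends only on the Picard number of the initial threefold $X$.

We reprove all of Chen's theorem, with $\bar{\Phi}_{\rho(X)}=\rho(X)-1$.

\begin{thm}\label{mthm}
Let $X=X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_m$ be steps of a minimal model program of a smooth complex projective threefold $X$. Denote by $r_j=\rho(X)-\rho(X_j)$ the number of divisorial contractions among the first $j$ steps. For every $j$ the following hold.
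\begin{enumerate}[(i)]
\item $b_i(X_j)=b_i(X)$ when $i=0,1,5,6$.
\item $b_i(X_j)=b_i(X)-r_j$ when $i=2,4$. So for these $i$ and for $j>k$ we have $b_i(X_j)\leq b_i(X_k)$, with equality exactly when all the steps from $X_k$ to $X_j$ are flips.
\item $b_3(X_j)\leq b_3(X)+r_j\leq b_3(X)+\rho(X)-1$.
\end{enumerate}
\end{thm}

The proof in \cite{C} follows the program step by step. It combines an estimate for Euler characteristics in weighted projective spaces, the classification of divisorial contractions to points, and an induction on depth through the factorization of \cite{CH}. We use none of these. Instead we compare both $X$ and $Y=X_j$ with a small analytic $\Q$-factorialization $Y'\rightarrow Y$. The space $Y'$ need not be projective, but it satisfies Poincar\'e duality. If $c$ is the number of curves contracted by $Y'\rightarrow Y$, two exact sequences give (i), (ii) and
\[b_3(Y)=b_3(Y')+c,\qquad b_3(Y')\leq b_3(X).\]
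Part (iii) is thus reduced to the following estimate.

\begin{thm}\label{key}
In the situation of Theorem \ref{mthm}, an analytic $\Q$-factorialization of $X_j$ contracts at most $r_j$ curves.
\end{thm}

The reason is that blowing up one of these curves gives a divisor of discrepancy one over a singular point of $X_j$. Its discrepancy over $X$ is strictly smaller. As $X$ is smooth, it must be one of the $r_j$ divisors of $X$ which have been contracted.

The same comparison computes the intersection Betti numbers $Ib_i=\dim IH^i(-,\Q)$.

\begin{cor}\label{iBetti}
Let $Y$ be a projective $\Q$-factorial terminal threefold. Then $Ib_i(Y)=b_i(Y)$ for $i\neq3$ and $Ib_3(Y)=b_3(Y)-c$, where $c\geq0$ depends only on the analytic germs of the singular points of $Y$.
\end{cor}

This contains Theorem 1.4 of \cite{C} and answers the two questions which follow it there.

Our tools come from earlier work. Analytic $\Q$-factorializations are due to Kawamata \cite{Ka}, and Koll\'ar \cite{Ko} used analytic $\Q$-factoriality to study the homology of flops. The relation between Betti numbers and the failure of $\Q$-factoriality was studied through mixed Hodge theory by Namikawa and Steenbrink \cite{NS}, and in greater generality by Park and Popa (\cite{PP}, Theorems A and E), who also treat flips. Proposition \ref{small} and Corollary \ref{iBetti} are essentially known from these works; we give direct proofs. Counting divisors of small discrepancy, and producing them by blowing up curves, is the idea behind Shokurov's difficulty \cite{S}. Cascini and Zhang (\cite{CZ}, Lemma 3.1) used the difficulty to bound the numbers of flips and of non-Gorenstein points by $\rho(X)$. What we add is that a count of the same kind, for discrepancy exactly one, controls $b_3$.

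Section \ref{spre} states the results we quote and compares $Y$ with $Y'$. Theorem \ref{key} is proved in Section \ref{skey}, and Theorem \ref{mthm} in Section \ref{sBetti}. Section \ref{seg} shows that the bound is optimal and proves Corollary \ref{iBetti}.

\section{Preliminaries}\label{spre}
We work over $\Cc$. Homology and cohomology have rational coefficients unless indicated otherwise. The discrepancy of a prime divisor $E$ over $Y$ is denoted by $a(E,Y)$. We use freely that the varieties $X_j$ are projective, $\Q$-factorial and terminal, and that terminal threefold singularities are isolated and rational \cite{KM}.

\subsection{Geometry of terminal threefolds}
We need two standard properties of the program.

\begin{lem}\label{mmp}
In the situation of Theorem \ref{mthm}, put $Y=X_j$ and $r=r_j$.
\begin{enumerate}[(i)]
\item The map $X\dashrightarrow Y$ identifies a Zariski open set $U\subset X$ with an open set of $Y$ such that $\dim(Y\setminus U)\leq1$. The set $X\setminus U$ has exactly $r$ components of dimension two, namely the prime divisors contracted by $X\dashrightarrow Y$.
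\item If the center on $Y$ of a prime divisor $E$ is a singular point, then $a(E,X)<a(E,Y)$.
\end{enumerate}
\end{lem}
\begin{proof}
The exceptional locus of a step is one prime divisor for a divisorial contraction, and a union of curves for a flip. The step maps the complement of this locus isomorphically onto the complement of a closed set of dimension at most one. Let $U$ be the set of points whose successive images avoid all the exceptional loci. Then (i) follows by induction on $j$.

By \cite{KM}, Lemma 3.38, we have $a(E,X_k)\leq a(E,X_{k+1})$, with strict inequality if the center of $E$ on $X_k$ lies in the exceptional locus. So if $a(E,X)=a(E,Y)$, the generic point of the center of $E$ lies in $U$. Since $U$ is smooth, this proves (ii).
\end{proof}

A normal complex space is \emph{analytically $\Q$-factorial} if the divisor class group of each of its analytic local rings is torsion. A $\Q$-factorial variety need not have this property.

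\begin{thm}[\cite{Ka}, Section 4; see also \cite{KM}, Theorem 6.25]\label{qf}
A terminal threefold singularity $P$ has an analytic neighborhood $V$ with a projective bimeromorphic morphism $V'\rightarrow V$ such that $V'$ is terminal and analytically $\Q$-factorial, the morphism is an isomorphism over $V\setminus\{P\}$, and the fiber over $P$ has dimension at most one.
\end{thm}

\begin{defn}
Let $Y$ be a projective terminal threefold. Apply Theorem \ref{qf} at each singular point and glue the results to the smooth locus of $Y$. This gives a compact complex space $Y'$ and a morphism $g:Y'\rightarrow Y$, which we call an \emph{analytic $\Q$-factorialization}. We write its exceptional locus as a union of irreducible curves $C=C_1\cup\dots\cup C_c$, where $c\geq0$.
\end{defn}

Let $X$ be a smooth projective threefold with a birational map to $Y$. The blow-up of $Y'$ along $C$ is a compact complex space bimeromorphic to a projective variety, so it admits a bimeromorphic morphism from a smooth projective threefold \cite{M}. After resolving the indeterminacy of the induced map to $X$, we get a commutative diagram
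\begin{equation}\label{diag}
\vcenter{\xymatrix{W\ar[d]_p\ar[r]^h\ar[rd]^q & Y'\ar[d]^g\\ X\ar@{-->}[r] & Y}}
\end{equation}
in which $W$ is smooth and projective, $p$, $q$ and $h$ are bimeromorphic morphisms, and $h$ factors through the blow-up of $C$. By Chow's theorem $p$ and $q$ are algebraic, and so is every closed analytic subset of $W$.

\subsection{Topology of analytic $\Q$-factorializations}
The advantage of $Y'$ over $Y$ is the following local fact.

\begin{lem}[\cite{Ko}, Lemma 4.2]\label{rhm}
An analytically $\Q$-factorial terminal threefold is a rational homology manifold.
\end{lem}

We recall the reason. The link $L$ of a singular point is a closed oriented $5$-manifold. Its fundamental group is finite, because the index one cover is an isolated hypersurface singularity. The group $H^2(L,\Z)$ is the analytic local class group (\cite{F}, Satz 6.1), so it is torsion. By duality $L$ is a rational homology sphere.

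Consequently Poincar\'e--Lefschetz duality holds on $Y'$ just as on a smooth projective threefold. If $M$ is either of these spaces and $Z\subset M$ is a closed analytic subset, then
\begin{equation}\label{dual}
H^i(M,M\setminus Z)\cong H_{6-i}(Z),\qquad\text{and in particular}\quad b_i(M)=b_{6-i}(M).
\end{equation}
If $\dim Z\leq1$, these groups vanish for $i\leq3$. In that case
\begin{equation}\label{res}
H^i(M)\rightarrow H^i(M\setminus Z)\quad\text{is bijective for $i\leq2$ and injective for $i=3$.}
\end{equation}

\begin{pro}\label{small}
Let $Y$ be a projective $\Q$-factorial terminal threefold. Then $b_i(Y)=b_i(Y')$ for $i\neq3$, and $b_3(Y)=b_3(Y')+c$.
\end{pro}
\begin{proof}
The map $g$ collapses each connected component of $C$ to a point. Hence $H^i(Y)\cong H^i(Y')$ for $i=0$ and $i\geq4$, and there is an exact sequence
\begin{equation}\label{seq}
\begin{aligned}
0&\rightarrow H^1(Y)\rightarrow H^1(Y')\rightarrow H^1(C)\rightarrow H^2(Y)\rightarrow H^2(Y')\\
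&\xrightarrow{\ \delta\ }H^2(C)\rightarrow H^3(Y)\rightarrow H^3(Y')\rightarrow0.
\end{aligned}
\end{equation}
Here $H^2(C)=\Q^c$ and $\delta(\alpha)=(\alpha\cdot C_k)_k$. It suffices to show that $H^1(C)=0$ and $\delta=0$. Take $W$ as in \eqref{diag}, for any smooth model $X$.

For the first claim we use the exponential sequence, as in \cite{CT}. The map $g_*\Oo_{Y'}\rightarrow g_*\Oo_{Y'}^*$ is the surjection $\exp:\Oo_Y\rightarrow\Oo_Y^*$, so $R^1g_*\Z$ injects into $R^1g_*\Oo_{Y'}$. By the Leray spectral sequence the latter injects into $R^1q_*\Oo_W$, which vanishes because $Y$ has rational singularities. Taking stalks gives $H^1(C,\Z)=0$.

Now let $\alpha\in H^2(Y')$. Numerical and rational homological equivalence agree for $1$-cycles on a smooth projective variety \cite{L}. So $h^*\alpha$ defines a linear form on $N_1(W)_\Q$, and there is a $\Q$-divisor $A$ on $W$ with
\[A\cdot\Gamma=h^*\alpha\cdot\Gamma\quad\text{for every curve }\Gamma\subset W.\]
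As $Y$ is $\Q$-factorial, we can form $A-q^*q_*A$. This divisor is $h$-exceptional, because $g$ contracts no divisor, and it has degree zero on every curve contracted by $h$. By the negativity lemma such a divisor is zero (\cite{KM}, Lemma 3.39; for complex spaces see \cite{W}, Section 1.1). Choose a curve $\Gamma\subset W$ which maps onto $C_k$, say with degree $d>0$. Since $q(\Gamma)$ is a point,
\[d\,(\alpha\cdot C_k)=A\cdot\Gamma=q^*q_*A\cdot\Gamma=0.\]
Thus $\delta=0$.
\end{proof}

\section{The estimate on exceptional curves}\label{skey}
In this section and the next we fix $j$, put $Y=X_j$ and $r=r_j$, and use the diagram \eqref{diag} for the map $X\dashrightarrow Y$ given by the program.

\begin{proof}[Proof of Theorem \ref{key}]
Both $Y'$ and $C$ are smooth at a general point of $C_k$. So the blow-up of $C$ has a unique exceptional prime divisor dominating $C_k$, and its discrepancy over $Y'$ is one. Let $E_k\subset W$ be its strict transform. The divisors $E_1,\dots,E_c$ are distinct, since $h(E_k)=C_k$.

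As $g$ is small, we have $K_{Y'}=g^*K_Y$, and so $a(E_k,Y)=1$. The center of $E_k$ on $Y$ is the singular point $g(C_k)$. By Lemma \ref{mmp} (ii),
\[a(E_k,X)<1.\]
But $X$ is smooth, so every exceptional divisor over $X$ has discrepancy at least one. Therefore $p(E_1),\dots,p(E_c)$ are distinct prime divisors on $X$. They are contracted by $X\dashrightarrow Y$, and Lemma \ref{mmp} (i) gives $c\leq r$.
\end{proof}

\section{The boundedness of Betti numbers}\label{sBetti}
It remains to compare $Y'$ with $X$. We do this on an open set which they share.

\begin{pro}\label{comp}
We have $b_1(Y')=b_1(X)$, $b_2(Y')=b_2(X)-r$ and $b_3(Y')\leq b_3(X)$.
\end{pro}
\begin{proof}
Let $U$ be as in Lemma \ref{mmp}. It is smooth, so we may also view it as an open subset of $Y'$, whose complement has dimension at most one. By \eqref{res}, the restriction $H^i(Y')\rightarrow H^i(U)$ is bijective for $i\leq2$ and injective for $i=3$.

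Let $p_*:H^i(W)\rightarrow H^i(X)$ be the Gysin map. It commutes with restriction to open subsets of $X$. On $p^{-1}(U)$ we have $h=p$, and $p^{-1}(U)\rightarrow U$ is proper of degree one. Hence for $\alpha\in H^i(Y')$,
\[(p_*h^*\alpha)|_U=p_*p^*(\alpha|_U)=\alpha|_U.\]
For $i=3$ this shows that $p_*h^*:H^3(Y')\rightarrow H^3(X)$ is injective. For $i\leq2$ it shows that $H^i(X)\rightarrow H^i(U)$ is surjective.

By \eqref{dual} and Lemma \ref{mmp} (i) we have $H^1(X,U)=0$ and $H^2(X,U)\cong H_4(X\setminus U)=\Q^r$. The long exact sequence of the pair $(X,U)$ therefore breaks into
\[H^1(X)\cong H^1(U)\qquad\text{and}\qquad 0\rightarrow\Q^r\rightarrow H^2(X)\rightarrow H^2(U)\rightarrow0.\]
Since $H^i(U)\cong H^i(Y')$ for $i\leq2$, the two equalities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}]
Both $X$ and $Y'$ are connected and satisfy $b_i=b_{6-i}$. So Proposition \ref{comp} gives $b_i(Y')=b_i(X)$ for $i=0,1,5,6$ and $b_i(Y')=b_i(X)-r$ for $i=2,4$. By Proposition \ref{small} the same formulas hold for $Y$, which proves (i) and (ii). Finally Proposition \ref{small}, Proposition \ref{comp} and Theorem \ref{key} give
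\[b_3(Y)=b_3(Y')+c\leq b_3(X)+r,\]
and $r=\rho(X)-\rho(Y)\leq\rho(X)-1$.
\end{proof}

\section{Examples and applications}\label{seg}
The bound in Theorem \ref{mthm} (iii) is attained for every value of $\rho(X)$. The example is a variant of the quartic with one node considered in \cite{CT}.

\begin{eg}
Fix $r$ points of $\Pp^4$, and let $Y$ be a general hypersurface of degree $d\gg0$ singular at these points. They are ordinary double points, and $Y$ is smooth elsewhere. A nodal hypersurface in $\Pp^4$ with fewer than $(d-1)^2$ nodes is factorial \cite{Che}. So $Y$ is factorial and terminal, $K_Y$ is ample and $\rho(Y)=1$.

Blow up the nodes one at a time to obtain a smooth threefold $X$. Each blow-up has relative Picard number one, and its exceptional divisor is $\Pp^1\times\Pp^1$ with discrepancy one. Thus $X\rightarrow Y$ is a minimal model program and $\rho(X)=r+1$. Comparing Euler characteristics and using Theorem \ref{mthm} (i) and (ii), we find
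\[3r=\chi_{top}(X)-\chi_{top}(Y)=2r-b_3(X)+b_3(Y).\]
Hence $b_3(Y)=b_3(X)+\rho(X)-1$.
\end{eg}

\begin{eg}
The decrease of $b_3$ cannot be bounded in terms of $\rho(X)$. If $X\rightarrow\Pp^3$ is the blow-up of a smooth curve of genus $\gamma$, then $\rho(X)=2$ and $b_3(X)-b_3(\Pp^3)=2\gamma$.
\end{eg}

\begin{proof}[Proof of Corollary \ref{iBetti}]
Let $Y^\circ$ be the smooth locus of $Y$. Since the singularities are isolated, $IH^i(Y)$ is $H^i(Y^\circ)$ for $i<3$, the image of $H^3(Y)\rightarrow H^3(Y^\circ)$ for $i=3$, and $H^i(Y)$ for $i>3$ (see \cite{GM}). By \eqref{res}, the map $H^i(Y')\rightarrow H^i(Y^\circ)$ is bijective for $i<3$ and injective for $i=3$. By the proof of Proposition \ref{small}, the map $H^i(Y)\rightarrow H^i(Y')$ is surjective for $i=3$ and bijective for $i>3$. Hence $Ib_i(Y)=b_i(Y')$ for all $i$, and Proposition \ref{small} gives the formulas. In particular $c$ does not depend on the choice of $Y'$. As $Y'$ is constructed germ by germ, $c$ depends only on the analytic germs of the singular points.
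\end{proof}

\end{document}
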